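\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\begin{document}
\title{Partial regularity of arbitrary Leray--Hopf weak solutions to the Navier--Stokes equations at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a space-time partial regularity theorem for the Navier--Stokes equations that uses neither the local nor the global energy inequality. Away from the initial time, every Leray--Hopf weak solution in three dimensions coincides with a bounded continuous vector field outside a family of parabolic cylinders for which $\sum r_i^{4/3}$ is as small as we like. The exponent $(4+k)/3$ gives $k$ continuous space derivatives. The theorem covers all singular times at once. It extends to the interior of arbitrary domains, to every dimension $n\geq3$, and to the dissipation $(-\Delta)^\alpha$ with $1/2<\alpha<(n+2)/4$. An example shows that the nonlinearity can turn a one-dimensional set of small eddies into a $4/3$-dimensional set on which the velocity is unbounded.
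\end{abstract}

\section{Introduction}

This article studies weak solutions of
\begin{equation}\label{NSE}
\begin{split}
u_t+(-\Delta)^\alpha u+\dv(u\otimes u)+\nabla p&=f\qquad\text{in }\RR^n\times(0,\infty),\\
\dv u&=0,
\end{split}
\end{equation}
where $n\geq3$, $1/2<\alpha<(n+2)/4$, and $f\in L^\infty(0,\infty;H^m)$ for every $m$. The main case is the classical one, $n=3$, $\alpha=1$, $f=0$. We allow a force because smooth forces can produce singularities \cite{OAI,LR}.

Following work of Scheffer \cite{Sch77}, Caffarelli, Kohn and Nirenberg \cite{CKN} proved that a \emph{suitable} weak solution of the classical equations is regular outside a closed set of zero one-dimensional parabolic Hausdorff measure. For bounds on the box-counting dimension of this set see \cite{LCR} and the references there. The theorem was extended, with exponent $5-4\alpha$, to $\alpha\in(3/4,1)$ in \cite{TY} and to $\alpha\in(1,5/4)$ in \cite{CDM}. The case $n=4$ is treated in \cite{Sch78,DG,Wu}, and the case $n\geq5$ is posed as an open problem in \cite{DG}. These results need a local energy inequality or a particular construction of the solution. It is not known whether every Leray--Hopf solution is suitable.

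Much less is known about an arbitrary Leray--Hopf solution. In three dimensions it is smooth on open \emph{intervals of regularity} whose complement is small \cite{Ler,JW}. For $\alpha\in(1,5/4)$, O\.za\'nski \cite{Oz}, building on Katz and Pavlovi\'c \cite{KP}, found a set in space of dimension at most $5-4\alpha$ outside which the solution stays locally bounded as $t$ approaches the right endpoint of any such interval. He points out three things that this leaves open: the times at which the intervals accumulate, the left endpoints, and the possible growth of the bounds from one interval to the next.

The underlying difficulty is that the global energy inequality allows a solution to lose energy to infinite frequency and, at the same instant, to receive energy back from it; see \cite[Section 2.1]{CDP}. Nothing is known to prevent the energy from returning at a dense set of places. We prove a partial regularity theorem that holds whether or not this happens.

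We call $u$ a \emph{solution in the energy class} if
\begin{enumerate}
\item[(i)] $u$ is divergence-free, weakly continuous from $[0,\infty)$ into $L^2$, and
\[
\E:=\sup_t\|u(t)\|_2^2+\int_0^\infty\|(-\Delta)^{\alpha/2}u\|_2^2<\infty;
\]
\item[(ii)] for all $t>0$ and all divergence-free $\varphi\in C_0^\infty(\RR^n\times[0,\infty))$,
\[
\int u(t)\cdot\varphi(t)-\int u(0)\cdot\varphi(0)=\int_0^t\!\!\int u\cdot\big(\varphi_t-(-\Delta)^\alpha\varphi\big)+u\otimes u:\nabla\varphi+f\cdot\varphi .
\]
\end{enumerate}
A Leray--Hopf solution satisfies, in addition, the strong energy inequality. If $f\in L^1_tL^2_x$, every Leray--Hopf solution is in the energy class.

Let $P_j$ and $P_{\leq j}$ be the Littlewood--Paley projections in space. We define the pointwise values of $u$ by $u(x,t):=\lim_jP_{\leq j}u(x,t)$ wherever the limit exists. For every $t$ this is a representative of $u(t)$, and it is the classical value if $u(t)$ is smooth. For $z=(x,t)$ we put $|z|:=\max(|x|,|t|^{1/2\alpha})$, and the cylinders $Q(z,r)$ are the open balls of this metric. The parabolic Hausdorff content of a set is
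\[
\PP^d_\infty(G):=\inf\Big\{\sum r_i^d\colon G\subset\bigcup Q(z_i,r_i)\Big\}.
\]
It vanishes exactly when the parabolic Hausdorff measure $\PP^d(G)$ does. Finally, let
\begin{equation}\label{dgamma}
d(\gamma):=(n+1+\gamma)\,\frac{n+2-4\alpha}{n+2-2\alpha}.
\end{equation}
For the classical equations $d(\gamma)=(4+\gamma)/3$.

\begin{theorem}\label{thm1}
Let $u$ be a solution of \eqref{NSE} in the energy class, let $k\geq0$ be an integer, and let $\tau,\varepsilon>0$. There exist an open set $G$ with $\PP_\infty^{d(k)}(G)<\varepsilon$ and a vector field $v$ such that $v,\nabla v,\dots,\nabla^kv$ are bounded and continuous on $\RR^n\times[\tau,\infty)$, and
\[
u=v\qquad\text{on }F:=(\RR^n\times[\tau,\infty))\setminus G.
\]
Moreover, $\nabla^iP_{\leq j}u\to\nabla^iv$ uniformly on $F$ for $i\leq k$. The bounds on $v$ depend only on $n,\alpha,k,\tau,\varepsilon,f$ and $\E$.
\end{theorem}

\begin{corollary}\label{cor}
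Outside a set $S$ with $\PP^{d(0)}(S)=0$, every point of $\RR^n\times(0,\infty)$ is a Lebesgue point of $u$. Outside a set $S'\subset\RR^n$ with $\mathcal H^{d(0)}(S')=0$, the function $t\mapsto u(x,t)$ is continuous on $(0,\infty)$, and
\[
\sup_{t\geq\tau}|u(x,t)|<\infty\qquad\text{for every }\tau>0.
\]
\end{corollary}

In three dimensions $d(0)=4(5-4\alpha)/(5-2\alpha)$. Outside a null set for this exponent, the corollary settles the pointwise form of all three questions left in \cite{Oz}, and it includes $\alpha=1$. For the classical equations the velocity is controlled with exponent $4/3$ and the vorticity with exponent $5/3$. Since $d(5)=3$, there is a set in space of arbitrarily small volume outside which $u$ agrees with a $C^5$ field at \emph{all} times $t\geq\tau$.

The only comparable statements that we know for arbitrary Leray--Hopf solutions come from Sobolev embedding. Bounds on $u_t$ and $\nabla^2u$ in $L^q$ give Lebesgue points outside a set of dimension $5-2q$. This is $5/2$ for the classical value $q=5/4$, and it would still be $7/3$ for $q=4/3$, the limiting exponent of \cite{Con}.

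The theorem also applies where, to our knowledge, no partial regularity was available: for $n\geq5$, and for $1/2<\alpha<3/4$. The condition $\alpha>1/2$ is equivalent to $d(0)<n$. For $\alpha=1$ we have $d(1)=n-4/n$, so in every dimension the gradient is bounded along almost every line $\{x\}\times[\tau,\infty)$. No energy inequality is assumed, so the theorem also constrains any convex integration scheme that might reach the energy class. For $n=3$ and $\alpha=1$, its solutions would be $C^{11}$ in space in the sense of Lusin, because $d(11)=5$.

We deduce Theorem \ref{thm1} from the proof of a bound for the whole range of pointwise exponents.

\begin{theorem}\label{thm2}
Let $u$ be as above, $\gamma>1-2\alpha$ and $\tau,\varepsilon>0$. There is an open set $G$ with $\PP^{d(\gamma)}_\infty(G)<\varepsilon$ such that $\sum_{j\geq1}2^{j\gamma}|P_ju|$ is bounded and converges uniformly on $(\RR^n\times[\tau,\infty))\setminus G$.
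\end{theorem}

As $\gamma$ decreases to the scale-invariant value $1-2\alpha$, the exponent $d(\gamma)$ decreases to $n+2-4\alpha$, which is the exponent of \cite{CKN,KP}. For $\alpha=1$ the argument is local.

\begin{theorem}\label{thm3}
Let $\alpha=1$, $f=0$, and let $\Omega\subset\RR^n$ be open. Suppose that $u$ satisfies \emph{(i)} and \emph{(ii)} with $\Omega$ in place of $\RR^n$ and $\nabla u$ in place of $(-\Delta)^{1/2}u$. Then the conclusion of Theorem \ref{thm1} holds on each compact set $X\subset\Omega\times(0,\infty)$, with bounds that also depend on $X$ and $\Omega$.
\end{theorem}

No boundary condition is imposed, and the projections are applied to $u$ times a cut-off function.

Our results fall short of the Caffarelli--Kohn--Nirenberg theorem in two respects. We do not show that $u$ is bounded in a \emph{neighbourhood} of each point of $F$, and $d(0)$ is larger than $n+2-4\alpha$. Thus they do not contain the theorems of \cite{CKN} or \cite{Oz}, and the classical form of partial regularity for Leray--Hopf solutions remains open. The larger exponent does reflect a real feature of the equations.

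\begin{proposition}\label{example}
Let $n=3$, $\alpha=1$, $f=0$. There is a divergence-free $u_0\in L^2$ such that
\[
\dim_H\Big\{x\colon\sup_{t>0}|\e^{t\Delta}u_0(x)|=\infty\Big\}\leq1,\qquad\text{but}\qquad
\dim_H\Big\{x\colon\sup_{t>0}|u(x,t)|=\infty\Big\}\geq\frac43
\]
for every Leray--Hopf solution $u$ with initial data $u_0$.
\end{proposition}

Hence the exponent $4/3$ in Corollary \ref{cor} cannot be lowered without proving that no solution in the energy class takes the value $u_0$ at a positive time. We do not know whether this can happen.

The idea of the proof is easiest to see for a solution of the classical equations with zero data. Let $A:=\|u\|^2_{L^2_{x,t}}$ on a bounded time interval, and let $D:=\|\nabla u\|^2_{L^2_{x,t}}$. The modes above $2^J$ contribute at most $C2^{-2J}D$ to $A$. The modes below $2^J$ solve a linear equation driven by $u\otimes u\in L^1$, and they contribute at most $C2^{3J}A^2$. Choosing $J$ optimally gives $A\leq CD^3$, with no use of an energy inequality. A local form of this bound says that a cylinder of radius $r$ and dissipation $r^d$ carries a Reynolds stress of mass $r^{3d}$. Since the Oseen kernel has size $|z|^{-4}$, such a stress produces a bounded velocity when $d=4/3$.

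The use of localised Littlewood--Paley pieces, with goodness measured by the high-frequency dissipation, comes from \cite{KP,Oz}. We replace their energy estimates and barriers by the Duhamel formula, which holds for weak solutions \cite{FJR} and has been used for local regularity in \cite{OL,Kuk}. The form of Theorem \ref{thm1} is modelled on the fine properties of Sobolev functions \cite{CZ,FZ}. Proposition \ref{example} exploits the known $|x|^{-4}$ far field of a localised flow \cite{DS,BV}.

Section \ref{sec2} collects the tools. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor} are proved in Section \ref{sec3}, Theorem \ref{thm3} in Section \ref{sec4}, and Proposition \ref{example} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

We write
\[
\beta:=2\alpha,\qquad\kappa:=n+2-\beta,\qquad\text{so that}\qquad1<\beta<\kappa.
\]
A cylinder of radius $r$ has volume $cr^{n+\beta}$. Constants $C$ may depend on $n,\alpha,\gamma,f,\E$, and on the orders of differentiation and decay in the estimate at hand. Functions are extended by zero to $t<0$, and $*$ denotes convolution in space-time. The Leray projection is denoted by $T$.

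The rescaling $\lambda^{\beta-1}u(\lambda x,\lambda^\beta t)$, with $\lambda$ a power of $2$, preserves the energy class, shifts the Littlewood--Paley indices and multiplies contents by a constant. We may therefore assume that $\tau=2$.

\subsection{Littlewood--Paley projections}

Fix a radial $\chi\in C_0^\infty(\RR^n;[0,1])$ that equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. Let $P_{\leq j}$ have symbol $\chi(2^{-j}\xi)$, and let $P_j:=P_{\leq j}-P_{\leq j-1}$. By (i), each $\nabla^iP_{\leq j}u$ is continuous on $\RR^n\times[0,\infty)$, and
\begin{equation}\label{bern}
|\nabla^iP_{\leq j}u|\leq C2^{j(i+n/2)}.
\end{equation}
We measure the high modes by
\[
W_j:=\sum_{l>j}|P_lu|,\qquad j\geq0.
\]
These functions decrease with $j$, and $|u-P_{\leq j}u|\leq W_j$ almost everywhere. In the norm of $L^2(\RR^{n+1})$ we have $2^{\alpha j}\|W_j\|\leq\sum_{l>j}2^{-\alpha(l-j)}2^{\alpha l}\|P_lu\|$. Young's inequality for sequences and Plancherel's theorem then give
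\begin{equation}\label{mass}
\sum_{j\geq0}2^{\beta j}\int_{\RR^{n+1}}W_j^2\leq C.
\end{equation}

\subsection{The Duhamel formula}

\begin{lemma}\label{duh}
For $l\geq1$ and at every point with $t>0$,
\begin{equation}\label{duhamel}
P_lu=L_l+K_l*(u\otimes u),
\end{equation}
where $K_l$ is the kernel of $-1_{t>0}\,\e^{-t(-\Delta)^\alpha}P_lT\dv$. For all $i,q\geq0$,
\begin{align}
|\nabla^iK_l(z)|&\leq C2^{l(n+1+i)}(1+2^l|z|)^{-q},\label{Kbound}\\
|\nabla^iL_l(x,t)|&\leq C2^{-ql}\qquad\text{for }t\geq1.\label{Lbound}
\end{align}
\end{lemma}

\begin{proof}
Fix $(x,t)$ and a unit vector $\omega$. Let $\varphi(s)$ be the divergence-free Schwartz field for which
\[
\int w\cdot\varphi(s)=\omega\cdot\big(\e^{-(t-s)(-\Delta)^\alpha}P_lTw\big)(x)\qquad\text{for all }w\in L^2.
\]
Then $\varphi_s=(-\Delta)^\alpha\varphi$. Moreover $\varphi=\dv\psi$, where $\psi_{ab}:=\Delta^{-1}(\partial_b\varphi_a-\partial_a\varphi_b)$ is antisymmetric and Schwartz. For a spatial cut-off $\zeta$, the field $\dv(\zeta\psi)$ is therefore admissible in (ii). Letting $\zeta\to1$ gives \eqref{duhamel} with
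\[
L_l(t)=\e^{-t(-\Delta)^\alpha}P_lu(0)+\int_0^t\e^{-(t-s)(-\Delta)^\alpha}P_lTf(s)\,ds.
\]
On the support of the symbol of $P_l$, the symbol of the semigroup is at most $\exp(-c2^{\beta l}t)$. This and Bernstein's inequality give \eqref{Lbound}. Finally, $K_l(x,t)=2^{l(n+1)}K_0(2^lx,2^{\beta l}t)$. The symbol of $K_0(\cdot,t)$ is supported in a fixed annulus, and all its derivatives are $O(\e^{-ct})$. This gives \eqref{Kbound}.
\end{proof}

\subsection{Cubes}

The next lemma is a dyadic form of the comparison between weighted and ordinary Hausdorff contents; compare \cite[2.10.24]{Fed}.

\begin{lemma}\label{cover}
Let $d>0$, and let $g_j\geq0$ satisfy $\sum_{j\geq0}\|g_j\|_{L^1(\RR^{n+1})}<\infty$. Put
\[
H(z):=\sum_{j\geq0}2^{jd}\int_{Q(z,2^{-j})}g_j.
\]
Then $\PP^d_\infty(\{H>\lambda\})\leq C_{n,d}\,\lambda^{-1}\sum_j\|g_j\|_1$ for all $\lambda>0$. Moreover, the series converges uniformly outside a set of arbitrarily small content $\PP^d_\infty$.
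\end{lemma}

\begin{proof}
Let $\mathcal D_j$ be the partition of $\RR^{n+1}$ into products of dyadic cubes of side $2^{-j}$ and dyadic intervals of length $2^{-\lceil\beta j\rceil}$. These partitions are nested, and each $R\in\mathcal D_j$ lies in a cylinder of radius $\sqrt n\,r_R$, where $r_R:=2^{-j}$. Put
\[
R^+:=\bigcup_{z\in R}Q(z,2^{-j}),\qquad c_R:=2^{jd}\int_{R^+}g_j.
\]
Then $H(z)\leq\sum_{R\ni z}c_R$. For each $j$ the sets $R^+$ have bounded overlap, so $\sum_Rc_Rr_R^d\leq C\sum_j\|g_j\|_1$.

Let $s_R:=\sum_{R'\supseteq R}c_{R'}$. For each $s\in(0,\lambda)$, the family $\mathcal F_s:=\{R\colon s_R-c_R\leq s<s_R\}$ covers $\{H>\lambda\}$. A given $R$ belongs to $\mathcal F_s$ for a set of $s$ of measure at most $c_R$. Hence
\[
\int_0^\lambda\sum_{R\in\mathcal F_s}r_R^d\,ds\leq\sum_Rc_Rr_R^d,
\]
and a suitable choice of $s$ proves the first claim. For the second, take $\delta>0$ and choose $j_i$ with $\sum_{j\geq j_i}\|g_j\|_1\leq4^{-i}\delta$. Applying the first claim to these tails with $\lambda=2^{-i}$ removes a set of total content at most $C\delta$.
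\end{proof}

\section{The proof of the main result}\label{sec3}

We fix $\gamma>1-\beta$ and set
\[
\sigma:=n+1+\gamma,\qquad d:=d(\gamma)=\sigma\Big(1-\frac\beta\kappa\Big),\qquad2\eta:=(\sigma-\kappa)\Big(1-\frac\beta\kappa\Big),\qquad N:=\sigma+\beta+1.
\]
Then $\sigma>\kappa$ and $\eta>0$, and
\begin{equation}\label{exps}
d+\beta=\kappa+2\eta<\sigma<N-2,\qquad n+1+\eta<N-2.
\end{equation}

\subsection{The main estimate}

Fix $z_0=(x_0,t_0)$ with $t_0\geq2$, and write $Q_j:=Q(z_0,2^{-j})$. Note that $Q_0\subset\{t>1\}$. For $j\geq0$ define
\[
A_j:=\int_{Q_j}W_j^2,\qquad I_j:=\int_{Q_j}W_j,\qquad V_j:=\max_{0\leq m\leq j}2^{-(n+1)(j-m)}\sup_{Q_m}|P_{\leq j}u|.
\]
To account for the tails of the kernels we put
\[
A_j^*:=2^{-Nj}+\sum_{m=0}^j2^{-N(j-m)}A_m,
\]
and we define $I_j^*$ from $(I_m)$ in the same way. Finally, let
\[
\Phi_j:=A_j^*+V_jI_j^*,\qquad\theta_j:=2^{-j(\beta-1)}V_j.
\]
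One can think of $\Phi_j$ as the mass of the stress that drives the modes above $2^j$ in $Q_j$, and of $\theta_j$ as the Reynolds number of the low modes.

\begin{proposition}[Main estimate]\label{main}
For all $j\geq1$,
\begin{align}
\sup_{Q_j}|\nabla^iP_lu|&\leq C2^{l(n+1+i)}\Phi_j&&(l\geq j+3,\ i\geq0),\label{ma}\\
I_{j+2}&\leq C2^{-j(\beta-1)}\Phi_j,\label{mb}\\
A_{j+2}&\leq2\int_{Q_{j+2}}W_J^2+C\big(2^{J\kappa}A_j^*+\theta_j^2\big)A_j^*&&(J\geq j+2),\label{mc}\\
V_j&\leq CB_j,\qquad\text{where }B_j:=1+\sum_{1\leq m\leq j-3}2^{m(n+1)}\Phi_m.\label{md}
\end{align}
\end{proposition}

\begin{proof}
Let $k_l(z):=2^{l(n+1)}(1+2^l|z|)^{-n-\beta-1}$. Then
\begin{equation}\label{knorms}
\|k_l\|_1=C2^{-l(\beta-1)},\qquad\|k_l\|_2=C2^{l\kappa/2},\qquad\|k_l\|_\infty=2^{l(n+1)}.
\end{equation}
Put $\varrho:=\sum_{m=0}^j2^{-2N(j-m)}1_{Q_m}$, and let
\[
G_{hh}:=\varrho\,W_j^2,\qquad G_{lh}:=\varrho\,|P_{\leq j}u|\,W_j.
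\]

\step{1} We show that, for $l\geq j+3$,
\begin{equation}\label{pointwise}
2^{-li}|\nabla^iP_lu|\leq C\,k_l*(G_{hh}+G_{lh})+C2^{-Nl}\qquad\text{on }Q_j.
\end{equation}

The spectrum of $P_{\leq j}u\otimes P_{\leq j}u$ lies in $\{|\xi|\leq2^{j+2}\}$, where the symbol of $P_l$ vanishes. So in \eqref{duhamel} we may replace $u\otimes u$ by
\[
g:=u\otimes u-P_{\leq j}u\otimes P_{\leq j}u.
\]
This tensor satisfies $|g|\leq W_j^2+2|P_{\leq j}u|W_j$ and $\sup_t\|g(t)\|_1\leq C$.

Let $z=(x,t)\in Q_j$ and $z'=(x',t')$. If $z'\notin Q_0$, then $|z-z'|\geq1/2$, and \eqref{Kbound} gives
\[
|\nabla^iK_l(z-z')|\leq C2^{-Nl}(1+|t-t'|)^{-2}.
\]
These points therefore contribute at most $C2^{-Nl}$, as does $L_l$ by \eqref{Lbound}.

If $z'\in Q_0$, let $m\leq j$ be the largest index with $z'\in Q_m$. When $m\leq j-2$ we have $|z-z'|\geq2^{-m-2}$. Hence $1+2^l|z-z'|\geq2^{j-m-2}$ in all cases, and \eqref{Kbound} gives $2^{-li}|\nabla^iK_l(z-z')|\leq Ck_l(z-z')\varrho(z')$. This proves \eqref{pointwise}.

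\step{2} We estimate the two sources.

For $m\leq j$ we have $W_j\leq W_m$, and $|P_{\leq j}u|\leq2^{(n+1)(j-m)}V_j$ on $Q_m$. Since $N>n+1$,
\begin{equation}\label{sources}
\|G_{hh}\|_1\leq A_j^*,\qquad\|G_{lh}\|_1\leq V_jI_j^*,\qquad\|G_{lh}\|_2\leq V_j\sum_{m=0}^j2^{-N(j-m)}A_m^{1/2}\leq CV_j(A_j^*)^{1/2}.
\end{equation}
The last inequality is Cauchy--Schwarz.

\step{3} We prove \eqref{ma}--\eqref{mc}.

We apply Young's inequality to \eqref{pointwise}, using \eqref{knorms} and \eqref{sources}. The error $2^{-Nl}$ is absorbed because $2^{-Nj}\leq A_j^*$. The bound on $\|k_l\|_\infty$ gives \eqref{ma}. The bound on $\|k_l\|_1$, summed over $l\geq j+3$, gives \eqref{mb}; here we use $\beta>1$. Next,
\[
\|k_l*(G_{hh}+G_{lh})\|_2\leq\|k_l\|_2\|G_{hh}\|_1+\|k_l\|_1\|G_{lh}\|_2,
\]
and therefore
\[
\sum_{l=j+3}^J\|P_lu\|_{L^2(Q_j)}\leq C2^{J\kappa/2}A_j^*+C\theta_j(A_j^*)^{1/2}.
\]
Since $W_{j+2}=W_J+\sum_{l=j+3}^J|P_lu|$, this gives \eqref{mc}.

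\step{4} We prove \eqref{md}.

We must show that $|P_{\leq j}u|\leq C2^{(n+1)(j-m)}B_j$ on $Q_m$ for $0\leq m\leq j$. For $m\leq3$ this follows from \eqref{bern}. For $m\geq4$, write $P_{\leq j}u=P_{\leq3}u+\sum_{l=4}^jP_lu$. The first term is bounded by \eqref{bern}.

If $l\leq m+3$, then $Q_m\subset Q_{l-3}$, and we use \eqref{ma} on $Q_{l-3}$. These terms sum to at most $CB_j$. Terms with $l>m+3$ occur only when $m\leq j-4$, and for them we use \eqref{ma} on $Q_m$. They sum to at most $C2^{j(n+1)}\Phi_m\leq C2^{(n+1)(j-m)}B_j$.
\end{proof}

\subsection{Good points and bad points}

Given $M\geq1$ and a positive integer $b$, we put
\[
J(j):=\max\big(j,\lfloor\sigma j/\kappa\rfloor-b\big),\qquad h_j:=2^{j\sigma}\int_{Q_j}W_{J(j)}^2.
\]
We call $z_0$ \emph{good} if
\begin{align}
A_j&\leq M2^{-j(\kappa+2\eta)}\qquad\text{for all }j\geq0,\label{G1}\\
\sum_{j\geq0}h_j&\leq M2^{\beta b},\label{G2}
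\end{align}
and \emph{bad} otherwise. Condition \eqref{G1} is only slightly better than scale-invariant. Condition \eqref{G2} has the decay that we want, but it concerns only the modes above $2^{J(j)}$. The equation will fill the gap between $2^j$ and $2^{J(j)}$.

\subsection{Decay at good points}

In this subsection, constants $C_M$ may depend on $M$ but not on $z_0$. We first show that the low modes are subcritical.

\begin{lemma}\label{drift}
There is $\delta>0$ such that \eqref{G1} implies $\theta_j\leq C_M2^{-\delta j}$ for all $j\geq1$.
\end{lemma}

\begin{proof}
By \eqref{G1} and the Cauchy--Schwarz inequality,
\[
I_j\leq C2^{-j(n+\beta)/2}A_j^{1/2}\leq C_M2^{-j(n+1+\eta)}.
\]
By \eqref{exps}, $A_j^*$ and $I_j^*$ obey the same bounds as $A_j$ and $I_j$, up to a factor $C_M$. Since $n+1-\kappa=\beta-1$ and $V_j\leq CB_j\leq CB_{j+2}$, we obtain
\[
B_{j+3}=B_{j+2}+2^{j(n+1)}\Phi_j\leq(1+C_M2^{-j\eta})B_{j+2}+C_M2^{j(\beta-1-2\eta)}.
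\]
The product $\prod_j(1+C_M2^{-j\eta})$ converges, so $B_j\leq C_M\sum_{m=0}^j2^{m(\beta-1-2\eta)}$. By \eqref{md}, any positive $\delta<\min(\beta-1,2\eta)$ will do.
\end{proof}

Let
\[
\hat h_j:=2^{-j}+\sum_{m=0}^j2^{-(j-m)}h_m.
\]
Then $\hat h_m\leq2^{j-m}\hat h_j$ for $m\leq j$. Consequently, for $R\geq1$,
\begin{equation}\label{conv}
a_m\leq R\hat h_m\ \text{ for all }m\leq j\quad\Longrightarrow\quad4^{-j}+\sum_{m=0}^j4^{-(j-m)}a_m\leq3R\hat h_j.
\end{equation}

\begin{theorem}\label{decay}
For every $M\geq1$ there is $b=b(M)$ such that, at every good point,
\[
\Phi_j\leq C_M2^{-j\sigma}\hat h_j\qquad\text{for all }j\geq1.
\]
\end{theorem}

\begin{proof}
Put $x_j:=2^{j\sigma}A_j$ and $y_j:=2^{j\sigma}A_j^*$. Since $N-\sigma>2$,
\begin{equation}\label{yx}
y_j\leq4^{-j}+\sum_{m=0}^j4^{-(j-m)}x_m.
\end{equation}

\step{1} We show by induction that $x_j\leq4\hat h_j$ for all $j\geq0$, provided that $b$ is large.

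If $J(j)=j$, then $x_j=h_j$ and the claim holds. Otherwise
\[
j>\frac{b\kappa}{\sigma-\kappa}\qquad\text{and}\qquad\kappa J(j)\leq\sigma j-\kappa b.
\]
In particular $j\geq3$ if $b$ is large. We apply \eqref{mc} with $j-2$ in place of $j$ and with $J=J(j)$, which gives
\[
x_j\leq2h_j+C\big(2^{-\kappa b}y_{j-2}+\theta_{j-2}^2\big)y_{j-2}.
\]
The induction hypothesis, \eqref{conv} and \eqref{yx} give $y_{j-2}\leq12\hat h_{j-2}\leq48\hat h_j$. By \eqref{G2}, $\hat h_j\leq2M2^{\beta b}$. Together with Lemma \ref{drift} and the lower bound on $j$, this yields
\[
x_j\leq2h_j+C_M\big(2^{-(\kappa-\beta)b}+2^{-2\delta\kappa b/(\sigma-\kappa)}\big)\hat h_j,
\]
where $C_M$ does not depend on $b$. Because $\beta<\kappa$, we can fix $b=b(M)$ so that the last term is at most $2\hat h_j$. This closes the induction. By \eqref{conv} we also have $y_j\leq12\hat h_j$ for all $j$.

\step{2} We bound $\phi_j:=2^{j\sigma}\Phi_j$.

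Since $\sigma+\beta-1=N-2$,
\[
\phi_j=y_j+\theta_j\Big(4^{-j}+\sum_{m=0}^j4^{-(j-m)}2^{m(N-2)}I_m\Big).
\]
For $m\geq3$, \eqref{mb} gives $2^{m(N-2)}I_m\leq C\phi_{m-2}$. For $m\leq2$, \eqref{G1} gives $I_m\leq C_M$. Therefore
\[
\phi_j\leq12\hat h_j+C_M2^{-\delta j}\Big(4^{-j}+\sum_{1\leq m\leq j-2}4^{-(j-m)}\phi_m\Big).
\]
Let $R_0:=12$ and $R_j:=\max(R_{j-1},\phi_j/\hat h_j)$. By \eqref{conv}, $\phi_j/\hat h_j\leq12+3C_M2^{-\delta j}R_{j-1}$. Hence $R_j\leq(1+3C_M2^{-\delta j})R_{j-1}$, and $R_j$ is bounded in terms of $M$.
\end{proof}

\subsection{The exceptional set}

We apply Lemma \ref{cover} twice. First take $g_j:=2^{\beta j}W_j^2$. By \eqref{exps}, the terms of the series $H(z_0)$ are $2^{j(\kappa+2\eta)}A_j$. So by \eqref{mass}, condition \eqref{G1} fails only on a set of content at most $C/M$.

Next take $g_j:=2^{j(\sigma-d)}W_{J(j)}^2$, so that $H(z_0)=\sum_jh_j$. We have
\[
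j(\sigma-d)=\beta\sigma j/\kappa\leq\beta(J(j)+b+1),
\]
and $J$ is strictly increasing. So \eqref{mass} gives $\sum_j\|g_j\|_1\leq C2^{\beta b}$. Hence \eqref{G2} also fails only on a set of content at most $C/M$, with $C$ independent of $b$.

Given $\varepsilon>0$, we choose $M$ so that these two sets have total content less than $\varepsilon/2$, and we take $b=b(M)$. We then remove a further set of content less than $\varepsilon/2$ outside which $\sum_jh_j$ converges uniformly. Let $G$ be a union of open cylinders that covers all three sets, with $\sum r_i^d<\varepsilon$. Every point $z_0$ of the closed set
\[
F:=(\RR^n\times[2,\infty))\setminus G
\]
is good. Moreover,
\[
\sum_{j\geq0}\hat h_j\leq2+2M2^{\beta b},\qquad\sum_{j\geq2m}\hat h_j\leq2^{1-m}\big(1+M2^{\beta b}\big)+2\sum_{j\geq m}h_j,
\]
so $\sum_j\hat h_j$ is bounded and converges uniformly on $F$.

\subsection{Regularity outside $G$}

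Theorem \ref{decay} and \eqref{ma} give
\begin{equation}\label{final}
\sup_{Q(z_0,2^{3-l})}|\nabla^iP_lu|\leq C_M2^{l(i-\gamma)}\,\hat h_{l-3}(z_0)\qquad\text{for }z_0\in F,\ l\geq4.
\end{equation}
With $i=0$, and with \eqref{bern} for the first few modes, this proves Theorem \ref{thm2}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\gamma=k$. Let $\chi_l$ be obtained by mollifying the indicator function of the $2^{-l-1}$-neighbourhood of $F$ with a smooth kernel at parabolic scale $2^{-l-2}$. Then $\chi_l=1$ near $F$, its support lies within distance $2^{-l}$ of $F$, and $|\nabla^i\chi_l|\leq C2^{li}$. Define
\[
v:=P_{\leq3}u+\sum_{l\geq4}\chi_lP_lu.
\]
Given $z$, let $z_0$ be a nearest point of $F$. If $z\in\operatorname{supp}\chi_l$, then $z\in Q(z_0,2^{3-l})$. So for all $l\geq4$ and $i\leq k$, \eqref{final} gives
\[
|\nabla^i(\chi_lP_lu)(z)|\leq C_M\hat h_{l-3}(z_0).
\]
Thus the series and its space derivatives up to order $k$ converge uniformly, with sums bounded in terms of $M$. Each term is continuous. Near $F$ the partial sums equal $P_{\leq j}u$, which proves the remaining claims.
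\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\gamma=0$. We first check that each $z_0\in F$ is a Lebesgue point. By \eqref{mb} and Theorem \ref{decay},
\[
\frac1{|Q_j|}\int_{Q_j}|u-P_{\leq j}u|\leq C2^{j(n+\beta)}I_j\leq C_M\hat h_{j-2}\longrightarrow0.
\]
By \eqref{final}, $\sup_{Q_j}|P_lu|\leq C_M\hat h_{l-3}$ for $4\leq l\leq j$. Each $P_lu$ is continuous, so dominated convergence for series gives $\sup_{Q_j}|P_{\leq j}u-u(z_0)|\to0$. Hence $z_0$ is a Lebesgue point.

Now let $G_{a,m}$ be the set constructed for $\tau=1/a$ and $\varepsilon=1/m$, where $a,m$ are positive integers, and let $\pi$ be the projection onto $\RR^n$. The sets
\[
S:=\bigcup_a\bigcap_mG_{a,m},\qquad S':=\bigcup_a\bigcap_m\pi(G_{a,m})
\]
have zero $d(0)$-dimensional content. Points outside $S$ are Lebesgue points by the above. If $x\notin S'$, then for each $a$ the whole line $\{x\}\times[1/a,\infty)$ avoids some $G_{a,m}$, and Theorem \ref{thm1} applies on it.
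\end{proof}

\section{Arbitrary domains}\label{sec4}

Here we prove Theorem \ref{thm3}. After rescaling, we may assume that $X\subset X_0\times[2,t_1]$, and that some $\zeta\in C_0^\infty(\Omega)$ equals $1$ on the $2$-neighbourhood of $X_0$. Let $U:=\zeta u$ for $t\leq t_1+1$, and $U:=0$ afterwards.

The field $U$ is bounded in $L^2$, satisfies \eqref{bern} and \eqref{mass}, and has continuous projections for $t<t_1+1$. Apart from these facts, Section \ref{sec3} uses only \eqref{duhamel}--\eqref{Lbound}, and only at points of $Q(z_0,1/2)$. So it is enough to show that
\begin{equation}\label{localduh}
P_lU=K_l*(U\otimes U)+O(2^{-ql})\qquad\text{on }Q(z_0,1/2),\ z_0\in X,
\end{equation}
for every $q$, and likewise for space derivatives.

Fix $(x,t)\in Q(z_0,1/2)$, and take $\varphi=\dv\psi$ as in the proof of Lemma \ref{duh}. We test the equation in $\Omega$ with $\dv(\zeta\psi)$. On $B(x,1)$ this field equals $\varphi$, and $u=U$. Outside $B(x,1)$, all derivatives of $\psi$ are $O(2^{-ql})$ in $L^1\cap L^\infty$, uniformly for $0\leq s\leq t$. The identity that we obtain therefore differs by $O(2^{-ql})$ from the one in which $U$ is tested with $\varphi$. The term involving $U(0)$ is $O(2^{-ql})$ as in \eqref{Lbound}. This gives \eqref{localduh} with $TP_lU$ on the left.

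The remaining part is $(I-T)P_lU=\nabla\Delta^{-1}P_l(u\cdot\nabla\zeta)$. It is $O(2^{-ql})$ at $x$, because $\nabla\zeta$ vanishes on $B(x,1)$. Space derivatives are treated by differentiating $\varphi$ with respect to $x$. The proof now proceeds as in Section \ref{sec3}, with $F:=X\setminus G$.\qed

\section{The exponent $4/3$}\label{sec5}

Here we prove Proposition \ref{example}. Let $K$ be the kernel of $-1_{t>0}\,\e^{t\Delta}T\dv$. It is smooth for $t>0$, parabolically homogeneous of degree $-4$, and bounded by $C|z|^{-4}$. Write $\mathcal B(v,w):=K*(v\otimes w)$. In this section constants depend only on the field $\phi$ chosen below.

\step{1} We find the far field of one eddy.

Fix a real divergence-free field $\phi\neq0$ with $\phi_3=0$ and $\widehat\phi\in C_0^\infty(\RR^3\setminus\{0\})$. Then $\ell:=\e^{t\Delta}\phi$ decays faster than any power of $|z|$. The matrix $\mathsf M:=\int_0^\infty\!\int\ell\otimes\ell$ is nonzero and $\mathsf M_{33}=0$, so it is not a multiple of the identity. Hence $\mathsf M\xi$ is not parallel to $\xi$ for some $\xi$, and the Fourier transform shows that $K(\cdot,1)\mathsf M\not\equiv0$.

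As $R\to\infty$, homogeneity gives $R^4\mathcal B(\ell,\ell)(Rx,R^2)\to K(x,1)\mathsf M$ locally uniformly. Indeed, dominated convergence applies to the part of the convolution over $|z'|\leq R/2$, and the rest decays faster than any power of $R$. So there is a closed ball $B_*$ such that
\begin{equation}\label{far}
|\mathcal B(\ell,\ell)(Rx,R^2)|\geq cR^{-4}\qquad\text{for }x\in B_*\text{ and all large }R.
\end{equation}

\step{2} We add one generation of eddies.

Let $v_0$ be a divergence-free Schwartz field, and let $m\geq1$. For $\mu,\nu,\rho\in(0,1)$ and $\Lambda\geq1$, put
\[
r:=\frac{\rho^{3/4}}\Lambda,\qquad\delta:=\Big(\frac\rho\nu\Big)^{1/3},\qquad Y:=\delta\mathbb Z^3\cap[0,1]^3,\qquad w:=\mu\sum_{y\in Y}\frac1\rho\,\phi\Big(\frac{\cdot-y}\rho\Big).
\]
For small $\rho$ we have $\rho\ll r\ll\delta$ and $\|w\|_2^2\leq C\rho\,\#Y\leq C\nu$. We claim that there are an absolute constant $\mu$ and a number $\Lambda=\Lambda(v_0,m)$ with the following property. For every $\nu$ and all sufficiently small $\rho$, the solution $v$ with data $v_0+w$ is smooth on $[0,r^2]$, and
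\begin{equation}\label{large}
|v(x,r^2)|\geq m+1\qquad\text{for }x\in Y+rB_*.
\end{equation}

Let $\ell_y$ be the heat flow of $\rho^{-1}\phi((\cdot-y)/\rho)$, and put
\[
e_y(z):=\rho^3\big(\rho+|z-(y,0)|\big)^{-4},\qquad e:=\max_{y\in Y}e_y,\qquad a:=1+\|v_0\|_\infty,\qquad E:=a+\mu e.
\]
Then $|\ell_y|\leq Ce_y$. At each point, the functions $e_y$ other than the largest sum to at most $C\rho^3\delta^{-4}\leq1$.

On the strip $0\leq t\leq r^2$, direct integration gives $|K|*1\leq Cr$ and $|K|*e_y^2\leq Ce_y$, and hence $|K|*e^2\leq C(e+1)$. If $ar\leq\mu$, it follows that $|K|*E^2\leq C\mu E$. The heat flow $L:=\e^{t\Delta}(v_0+w)$ satisfies $|L|\leq CE$. For small $\mu$, Picard iteration in the norm $\sup|v|/E$ therefore gives a bounded mild solution on the strip, with
\[
|v-L-\mathcal B(L,L)|\leq C\mu^2E.
\]
By uniqueness of bounded mild solutions and the $L^\infty$ continuation criterion, $v$ is the smooth finite-energy solution.

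Next, $L\otimes L=\mu^2\sum_y\ell_y\otimes\ell_y+O(a^2+a\mu e)$, and $a\mu e\leq a^2/\mu+\mu^3e^2$. So at points whose nearest element of $Y$ is $y$,
\[
v=L+\mu^2\mathcal B(\ell_y,\ell_y)+O(a+\mu^3e).
\]
Take $t=r^2$ and $x\in y+rB_*$. There $e\leq\rho^3r^{-4}=\Lambda^4$. The rapid decay of $\ell$ gives $|L|\leq Ca$, and \eqref{far} with $R=r/\rho$ gives $|\mathcal B(\ell_y,\ell_y)|\geq c\Lambda^4$. Thus
\[
|v|\geq(c\mu^2-C\mu^3)\Lambda^4-Ca.
\]
Choosing first $\mu$ and then $\Lambda$ proves \eqref{large}.

\step{3} We sum the generations.

Let $v$ be as in Step 2. If $u$ is a Leray--Hopf solution and $\|u(0)-v(0)\|_2$ is small enough, then $u(r^2)$ is smooth and $\|u(r^2)-v(r^2)\|_\infty\leq1$. Indeed, the weak--strong stability estimate makes $u-v$ small in $L^2(0,r^2;H^1)$. So $u(s)$ is close to $v(s)$ in $H^1$ at some time $s<r^2/2$ from which the energy inequality holds. The assertion then follows from continuous dependence, parabolic smoothing and weak--strong uniqueness; see \cite{RRS} for these standard facts.

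We construct $w_m$ inductively by Step 2, with $v_0=w_1+\dots+w_{m-1}$, and set $u_0:=\sum_mw_m$. We take $\nu_m\leq4^{-m}$ so small that every tail $\sum_{i>m}w_i$ meets the smallness requirement just stated. We then take $\rho_m$ so small that $\rho_m^{1/m}\leq\min(\nu_m,\Lambda_m^{-1},\rho_{m-1})$. Every Leray--Hopf solution with data $u_0$ now satisfies
\[
|u(x,r_m^2)|\geq m\quad\text{on }Y_m+r_mB_*,\qquad\text{where }r_m=\rho_m^{3/4+o(1)}\text{ and }\delta_m^3=\rho_m^{1+o(1)}.
\]

\step{4} We estimate the two dimensions.

Start from one ball $y+r_mB_*\subset(0,1)^3$ with $m$ large. In each later generation, keep the balls that lie in a ball kept in the previous generation. On the resulting Cantor set, $\sup_t|u(x,t)|=\infty$.

Distribute a unit mass evenly among the balls at each stage. A ball of generation $m$ receives mass at most $C(\delta_m/r_{m-1})^3=r_m^{4/3-o(1)}$. Consider any ball of radius $s\in[r_m,r_{m-1}]$. Its mass is at most $Cr_m^{4/3-o(1)}$ if $s\leq\delta_m$, and at most $C(s/r_{m-1})^3r_{m-1}^{4/3-o(1)}$ otherwise. Both bounds are at most $s^{4/3-o(1)}$. By the mass distribution principle \cite[Section 4.1]{Fal}, the Cantor set has dimension at least $4/3$.

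Finally, fix $s>1$. Since $\sum_m\rho_m\#Y_m<\infty$, the set of points that lie within distance $\rho_m^{1/s}$ of $Y_m$ for infinitely many $m$ is $\mathcal H^s$-null. At any other point, the rapid decay of $\ell$ gives $\sup_t|\e^{t\Delta}w_m|\leq\rho_m$ for all large $m$. So $\e^{t\Delta}u_0$ is bounded there, uniformly in $t$. Letting $s\to1$ completes the proof.\qed

\end{document}
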